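\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MAJ}{\mathsf{MAJ}}
\newcommand{\KMAJ}{k\textrm{-}\mathsf{MAJ}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp bounds for the randomized decision tree complexity\\
of recursive majority of large fan-in}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study randomized decision trees for the recursive majority formula of
fan-in~$k$ and height~$h$. We show that the complexity grows with~$h$ at the rate
\[
k-1-\Theta\!\left(\frac{\log k}{k}\right)
\]
for all large odd~$k$, both with zero error and with two-sided error. The naive
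recursive algorithm has rate $k-1+4/(k+3)$, so it is optimal up to an additive
$o(1)$. It is not exactly optimal, and the largest possible improvement has
order $(\log k)/k$. The lower bound removes one level of the formula at a time by
a maximal coupling, and analyzes two consecutive levels together. The upper bound
comes from a depth-two algorithm that postpones four children whose first
$\Theta(\log k)$ inputs are unanimous.
\end{abstract}

\section{Introduction}
\label{sec-intro}

A decision tree computes a Boolean function~$f$ by reading input bits
adaptively, and pays one unit for each bit read. We write $\rD(f)$ for the least
worst-case cost of such a tree. A \emph{randomized} decision tree is a
probability distribution over deterministic ones, and its cost on an input is the
expected number of bits it reads. For $\delta\in[0,1/2)$, let $\rR_\delta(f)$ be
the least worst-case cost of a randomized tree that errs with probability at
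most~$\delta$ on every input.

The first large gaps between these measures came from read-once formulae.
Snir~\cite{Snir} found a sublinear algorithm for the balanced NAND formula. Saks
and Wigderson~\cite{SW} determined the zero-error complexity of that formula, and
Santha~\cite{Santha} extended their lower bound to two-sided error. Larger gaps
are now known for other functions~\cite{ABB}, and the general bound has recently
been improved to $\rD(f)=O(\rR_{1/3}(f)^{2.943})$~\cite{Kothari}.

The other classical example, recursive majority, has been harder to analyze. For
odd~$k$, let $\KMAJ_h$ be the function computed by the complete $k$-ary tree of
height~$h$ with a majority gate at each internal node. Its deterministic
complexity is~$k^h$. The \emph{naive} algorithm evaluates the children of a node
in random order and stops when the majority is known. It costs
$(k-1+4/(k+3))^h$. This algorithm is \emph{directional}: it finishes one child
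before it starts another. Unlike for NAND, one can do better by moving between
partly evaluated subtrees~\cite{SW}. A lower bound must account for all such
strategies.

Most earlier work concerns $k=3$. The base of the lower bound was raised to $7/3$
by Jayram, Kumar and Sivakumar~\cite{JKS}, to $2.55$ by Leonardos~\cite{Leo13},
to $2.57143$ by Magniez, Nayak, Santha, Sherman, Tardos and Xiao~\cite{MNS}, and
to $2.59$ by G\"o\"os and Jayram~\cite{GJ}. The algorithm of~\cite{MNS} has base
$2.64944$, and its authors ask whether their encoding method admits a succinct
analysis over more levels and conjecture that deeper recursion gives better
algorithms. Al-Dhalaan and Ben-David~\cite{AB} proved that the growth rate
exists and is the same with and without error. For general~$k$, a theorem of
Heiman, Newman and Wigderson~\cite{HNW} gives $\Omega((k/2)^h)$.
Leonardos~\cite{Leo22} proved exponential lower bounds for all uniform threshold
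formulae, and expected neither those bounds nor the directional upper bound to be
optimal. We know of no earlier result that locates the base within~$o(1)$ as $k$
grows.

We locate the base, and also find the order of its next term.

\begin{theorem}
\label{thm-main}
There are absolute constants $c,C,k_0>0$ such that for all odd $k\ge k_0$, all
$h\ge0$ and all $\delta\in[0,1/2)$,
\[
\Bigl(\frac12-\delta\Bigr)\Bigl(k-1-C\,\frac{\ln k}{k}\Bigr)^h
\quad\le\quad \rR_\delta(\KMAJ_h) \quad\le\quad
2\Bigl(k-1-c\,\frac{\ln k}{k}\Bigr)^h .
\]
\end{theorem}

Thus randomness saves one child per gate, and non-directional strategies save a
further $\Theta((\log k)/k)$ of a child. Recursion of depth two already achieves
this order, so deeper recursion can change only its constant. The theorem is
asymptotic in~$k$. It does not settle or improve the case $k=3$, and the
constants $c$ and $C$ do not match.

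\textbf{New lower bound.}
As in~\cite{SW,Santha,Leo13,MNS}, we turn an algorithm for height~$h$ into one
for height~$h-1$. The one-level encoding of~\cite{MNS} hides the value of a
bottom gate at a random child, and pays a query when that child is read. We pay
only as often as the answers given so far force us to. This is done by an online
simulator, in the spirit of those used for composition
theorems~\cite{GLSS,BBGM}. Ours is the classical maximal coupling of two random
sequences~\cite{Griffeath,Pitman}. It gives the base $k-O(1)$.

The analysis of one level loses a constant because it must allow the algorithm to
know the value of a gate in advance. Such an algorithm could abandon a gate
whenever its first few children happen to agree with its value. We show that this
knowledge is rarely available. It can only come from the siblings of the gate,
and we charge its total benefit to slack in the next reduction.

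\textbf{New algorithm.}
Following~\cite{JKS,MNS}, we let grandchildren give an opinion about their
parents. A single grandchild says very little when $k$ is large. However, among
polynomially many children, some have their first $\Theta(\log k)$ inputs
unanimous. We keep two such children of each sign for the end, and choose their
order according to the running vote. The gain from these opinions exceeds the
cost of forming them, by a factor of $6/5$.

\textbf{Organization.}
Section~\ref{sec-prelim} describes the hard distribution and the process of
reading one gate. Section~\ref{sec-lb} proves the lower bound, and
Section~\ref{sec-algo} proves the upper bound.

\section{Preliminaries}
\label{sec-prelim}

Bits take the values $\pm1$, and $k=2m-1$ is larger than a suitable absolute
constant. The letters $C,c$ denote positive absolute constants that may change
from line to line. Numbered constants are fixed. We write $z^+=\max(z,0)$, and we
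set $\eps=1/100$. Algorithms never repeat a query.

\subsection{The Hard Distribution}

An input is \emph{hard} if every gate agrees with exactly $m$ of its children.
The \emph{hard distribution} is uniform on hard inputs. To sample it, give the
root a uniform value, and then independently at each gate choose a uniform set of
$m$ children to agree with it. An algorithm with error at most~$\delta$ on every
input has error at most~$\delta$ under this distribution, and its average cost is
at most its worst-case cost. So it suffices to bound the average cost from below.

\subsection{Reading a Single Gate}

For $v=\pm1$, let $P_v$ be the uniform distribution on sequences
$\xi\in\{\pm1\}^k$ with exactly $m$ entries equal to~$v$. If the children of a
gate of value~$v$ are read in any adaptive order, their values form a sequence
with this distribution. For a word~$w$, we let $P_v(w)$ be the probability that
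$\xi$ begins with~$w$.

Suppose $w$ has length~$t$, with $a$ entries equal to~$v$ and $b$ entries equal
to~$-v$, and $P_v(w)>0$. Put
\[
\Delta=a-b,\qquad x=m-a,\qquad y=m-b .
\]
Then $x\ge0$, $y\ge1$, $x+y=k+1-t$ and $y-x=\Delta$. Counting sequences gives
$P_{-v}(w)/P_v(w)=x/y$. Define
\[
r=\Bigl(1-\frac xy\Bigr)^+=\frac{\Delta^+}{y},\qquad
\psi=(1-r)\min(a,b),\qquad e=(k-1)r-t .
\]
We will see that $r$ is the probability that the reduction pays a query. We call
$e$ the \emph{excess}. Checking the cases $a\le b$ and $a>b$ gives
\begin{equation}
\label{eq-id}
(k+1)\,r\;=\;t+\Delta-2\psi .
\end{equation}
A subscript, as in $\Delta_t$ or $r_\tau$, refers to the prefix of~$\xi$ of that
length.

A \emph{stopping rule} $\tau\in\{0,\dots,k\}$ decides whether to read another
entry from the entries read so far and from independent coins. For a given rule,
$\E_v[r_\tau]$ is the total variation distance between the laws of the coins and
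the stopped word under $P_+$ and under~$P_-$. In particular, it is the same for
both values of~$v$.

Let $T$ be the first time at which $m$ equal entries have appeared. If $t\le T$,
then $T$ is the position of the last of the $x$ agreeing entries among the
$x+y-1$ unread ones. Hence
\begin{equation}
\label{eq-T}
\E_v[T-t\mid w]=\frac{x(x+y)}{x+1},
\qquad\text{and in particular}\qquad
\E_v[T]=k-1+\frac4{k+3}.
\end{equation}

\subsection{Balanced Prefixes}

Let $\Lambda=\Lambda(\xi)$ be the least positive integer such that
\begin{equation}
\label{eq-bal}
|\Delta_t|\le\eps\min(t,k-t)
\end{equation}
holds whenever $\min(t,k-t)>\Lambda$.

\begin{lemma}
\label{lem-tail}
\begin{enumerate}
\item $P_v(\Lambda\ge\ell\mid\xi_1)\le Ce^{-c\ell}$ for every~$\ell$.
\item If \eqref{eq-bal} holds and $t<k$, then $x,y\ge(1-\eps)(k-t)/2$ and
$\psi_t\ge t/3$.
\item For every~$t$, we have $|\Delta_t|\le3\eps\psi_t+\Lambda+1$.
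\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\min(t,k-t)$. The quantity $v\Delta_t$ is the sum of the first $t$
entries, and it is also $v$ minus the sum of the last $k-t$ entries. If
\eqref{eq-bal} fails, a sum of $s$ entries therefore differs from its mean by at
least $\eps s-2$. By Hoeffding's inequality for sampling without
replacement~\cite{Hoeffding}, a sum of $s$ signs differs from its mean by
$z\ge0$ or more with probability at most $2e^{-z^2/(2s)}$. Summing over
$s\ge\ell$ proves the first claim without the conditioning. Conditioning on
$\xi_1$ multiplies probabilities by at most~$3$.

For the second claim, $x$ and $y$ are $(k+1-t\mp\Delta)/2$. Hence $r\le3\eps$,
while $\min(a,b)\ge(1-\eps)t/2$. The third claim follows from the second when
$s>\Lambda$, and from $|\Delta_t|\le s+1$ otherwise.
\end{proof}

\section{Lower Bounds}
\label{sec-lb}

\subsection{First Bound}

We first describe a procedure that produces the children of a gate one at a time,
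while looking at the value~$v$ of the gate as rarely as possible. Put
\[
\kappa(w)=\min\bigl(P_+(w),P_-(w)\bigr),\qquad g_v(w)=P_v(w)-\kappa(w),
\]
and, for $|w|<k$, put $d(w)=\kappa(w)-\kappa(w{+})-\kappa(w{-})$. Then
$d(w)\ge0$ and $g_v(w{+})+g_v(w{-})=g_v(w)+d(w)$.

The procedure remembers the word $w$ of its answers so far. It is initially
\emph{closed}. It produces the next answer as follows.
\begin{itemize}
\item If it is closed, it answers $\sigma\in\{\pm1\}$ and stays closed with
probability $\kappa(w\sigma)/\kappa(w)$. With the remaining probability
$d(w)/\kappa(w)$, it queries~$v$ and becomes \emph{open}.
\item If it is open, or has just become open, it answers $\sigma$ with
probability $g_v(w\sigma)/(g_v(w)+d(w))$.
\end{itemize}
By induction on $|w|$, the procedure gives the answers~$w$ and is closed after
them with probability~$\kappa(w)$. It gives them and is open with
probability~$g_v(w)$. So its answers have distribution~$P_v$, and given the
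answers~$w$ it is open with probability $g_v(w)/P_v(w)=r$.

Let $A_h$ be an algorithm for height~$h$ with error at most~$\delta$ under the
hard distribution. For $j=h-1,\dots,0$, we define an algorithm $A_j$ for
height~$j$. It runs~$A_{j+1}$, and answers the queries to the children of each
node~$u$ at depth~$j$ by an independent copy of the procedure. It makes a query
only when one of these copies opens, and it returns the output of~$A_{j+1}$.

If the input of $A_j$ has the hard distribution, then $A_{j+1}$ sees answers from
the hard distribution of height~$j+1$, with the same value at the root. Hence
every $A_j$ has error at most~$\delta$. Let $S_j$ be the expected cost of~$A_j$.
An algorithm that guesses a uniform bit with error at most~$\delta$ must read it
with probability at least $1-2\delta$, so $S_0\ge1-2\delta$.

Let $v_u$ be the value of~$u$, and let $w_u$ be the word of answers given at~$u$
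by the end of the run. We write $t_u,\Delta_u,r_u,e_u$ for the associated
quantities. If we fix the input of~$A_j$, the coins of~$A_{j+1}$ and the coins of
the other copies, then $t_u$ is a stopping rule for a sequence with
distribution~$P_{v_u}$. Therefore, with sums over the nodes at depth~$j$,
\begin{equation}
\label{eq-S}
S_{j+1}=\E\sum_u t_u,\qquad S_j=\E\sum_u r_u .
\end{equation}

The next lemma compares these sums. Its left side records some slack, which we
will need later.

\begin{lemma}
\label{lem-gate}
There is a constant $C_1\ge1$ such that, for each $v$ and each stopping
rule~$\tau$,
\[
\E_v\bigl[(|\Delta_\tau|+1)\,\one_{\tau\ge2}\bigr]
\quad\le\quad C_1\,\E_v\bigl[\tau-(k-C_1)\,r_\tau\bigr].
\]
\end{lemma}

\begin{proof}
Write $p=P_v(\tau\ge2)$, $\Psi=\E_v[\psi_\tau]$ and $R=\E_v[r_\tau]$. The event
$\tau\ge2$ depends only on $\xi_1$ and the coins. Given $\xi_1$, we have
$\xi_2\ne\xi_1$ with probability at least~$1/2$. If this happens and $\tau\ge2$,
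then $\psi_\tau+r_\tau\ge1$. Thus
\begin{equation}
\label{eq-p}
p\le2(\Psi+R).
\end{equation}
By Lemma~\ref{lem-tail}, the left side in the statement is at most
$3\eps\Psi+Cp\le C(\Psi+R)$. It remains to bound $\Psi+R$, which we do by
bounding $\E_v[\Delta_\tau]$.

Choose a constant $t_0\ge2$ such that
$\E_v[(2\Lambda+1)\one_{\Lambda\ge t_0}\mid\xi_1]\le1/8$. The expected increment
of $\Delta_t$ given the past is $(1-\Delta_t)/(k-t)$. So, for large~$k$,
\[
\E_v[\Delta_{\min(\tau,t_0)}]
\;\le\;\frac{P_v(\tau\ge1)}{k}+\frac{t_0^2}{k-t_0}\,p
\;\le\;R+\frac p8 .
\]
The last step uses that $R$ is a total variation distance, and that the
probabilities of the event $\{\tau\ge1,\ \xi_1=v\}$ under $P_v$ and $P_{-v}$
differ by $P_v(\tau\ge1)/k$.

We claim that, when $\tau>t_0$,
\begin{equation}
\label{eq-late}
\Delta_\tau-\Delta_{t_0}\;\le\;\tfrac14\psi_\tau+2t_0r_\tau
+(2\Lambda+1)\one_{\Lambda\ge t_0}.
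\end{equation}
If $\Lambda\ge t_0$, this follows from Lemma~\ref{lem-tail}(3) and
$|\Delta_{t_0}|\le t_0$. Suppose $\Lambda<t_0$, so that
$|\Delta_{t_0}|\le\eps t_0$. If $k-\tau>\Lambda$, the left side is at most
$2\eps\tau\le6\eps\psi_\tau$. If $k-\tau\le\Lambda$, it is at most $2t_0$. In
that case $\min(a,b)\ge(k-2t_0)/2\ge8t_0$ at time~$\tau$, so
$\psi_\tau/4\ge2t_0(1-r_\tau)$. This proves~\eqref{eq-late}.

Taking expectations and using~\eqref{eq-p}, we obtain
\[
\E_v[\Delta_\tau]\;\le\;\tfrac14\Psi+\tfrac14p+(2t_0+1)R
\;\le\;\Psi+(2t_0+2)R .
\]
By~\eqref{eq-id}, $\E_v[\tau]-(k+1)R=2\Psi-\E_v[\Delta_\tau]$. Hence
$\Psi+R\le\E_v[\tau]-(k-2t_0-2)R$, and the lemma follows.
\end{proof}

For $0\le j<h$, define
\[
Y_j=\E\sum_u(|\Delta_u|+1)\one_{t_u\ge2},\qquad
D_j=S_{j+1}-(k-C_1)S_j ,
\]
where $u$ ranges over depth~$j$. Lemma~\ref{lem-gate} and~\eqref{eq-S} give
\begin{equation}
\label{eq-YD}
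0\le Y_j\le C_1D_j .
\end{equation}
In particular $S_{j+1}\ge(k-C_1)S_j$, which proves our first bound.

\begin{corollary}
$\rR_\delta(\KMAJ_h)\ge(1-2\delta)(k-C_1)^h$.
\end{corollary}

\subsection{Further Improvement}

To reach the base $k-1$, we must show that the total excess
$\E\sum_ue_u=(k-1)S_j-S_{j+1}$ is small. We bound it by the slack at the same
level and at the level above.

\begin{proposition}
\label{prop-two}
For $1\le j<h$,
\[
(k-1)S_j-S_{j+1}\quad\le\quad\frac Ck\,(S_j+Y_j)+C\ln k\cdot Y_{j-1}.
\]
\end{proposition}

We prove this in Section~\ref{sec-two}. First we derive the lower bound from it.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm-main}]
If $S_{j+1}<(k-1)S_j$, then $D_j\le C_1S_j$. So Proposition~\ref{prop-two}
and~\eqref{eq-YD} give a constant $C_2$ such that
\[
(k-1)S_j-S_{j+1}\;\le\;\frac{C_2}{k}\,S_j+\gamma D_{j-1},
\qquad\text{where }\gamma=C_2\ln k .
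\]
This inequality is trivial if $S_{j+1}\ge(k-1)S_j$. Substituting the definition
of $D_{j-1}$,
\[
S_{j+1}\;\ge\;\Bigl(k-1-\frac{C_2}k-\gamma\Bigr)S_j+\gamma(k-C_1)S_{j-1}.
\]
Both coefficients are positive. Put $\lambda=k-1-C_2/k-2C_1\gamma/k$. Since
$\lambda\le k$,
\[
\lambda^2-\Bigl(k-1-\frac{C_2}k-\gamma\Bigr)\lambda
=\gamma\lambda\Bigl(1-\frac{2C_1}k\Bigr)\le\gamma(k-C_1).
\]
Also $S_1\ge(k-C_1)S_0\ge\lambda S_0/2$. By induction,
$S_h\ge\lambda^hS_0/2\ge(1/2-\delta)\lambda^h$.
\end{proof}

\subsection{Analysis of the Two-Level Reduction}
\label{sec-two}

We compare stopping at a word~$w$ of length~$t$ with reading on until the gate is
determined. The \emph{advantage} of stopping is
\[
Q=e-\E_v\bigl[e_{\max(T,t)}\bigm|w\bigr].
\]
We have $r=1$ from time~$T$ on. So~\eqref{eq-T} gives
\begin{equation}
\label{eq-Q}
Q\;=\;\frac{x(x+y)}{x+1}-(k-1)(1-r)\;=\;-t+\frac{2-\Delta}{x+1}+(k-1)r .
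\end{equation}
This also holds when $t\ge T$, where $x=0$ and $Q=0$. Note that $Q\le k$.

By Lemma~\ref{lem-tail}, we can fix an integer $L=O(\ln k)$ with
$P_v(\Lambda\ge L\mid\xi_1)\le k^{-2}$. Call $w$ \emph{skewed} if $t\le1$, or if
$t\le L$ and $|\Delta|>\eps t$. This property does not depend on~$v$.

\begin{lemma}
\label{lem-Q}
Let $w$ be a prefix of $\xi$ of length~$t$.
\begin{enumerate}
\item $Q\le Q\,\one_{w\text{ skewed}}+k\,\one_{t\ge2,\ \Lambda\ge L}$.
\item If $w$ is skewed, then $t\le\Lambda$.
\item Suppose $v$ is random with mean~$B$, and then $\xi$ is drawn from~$P_v$.
If $t\le L$, then
\[
\E[Q\mid w]\le2t|B|+C(t+1)^2/k .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, suppose that $w$ is not skewed and $\Lambda<L$. We show
$Q\le0$. There are two cases.

If $k-t>\Lambda$, then $t\ge2$ and~\eqref{eq-bal} holds. By
Lemma~\ref{lem-tail}(2), we have $x\ge1$ and $(2-\Delta)/(x+1)\le1+3\eps$. Also
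\[
(k-1)r\le\frac{3\eps k\min(t,k-t)}{k-t}\le6\eps t .
\]
The second form of~\eqref{eq-Q} now gives $Q\le0$.

If $k-t\le\Lambda$, then $x+y\le L$. Either $x=0$ and $Q=0$, or $1-r\ge1/L$. In
the latter case the first form of~\eqref{eq-Q} gives $Q\le L-(k-1)/L\le0$.

The second claim is immediate from the definition of~$\Lambda$.

For the third claim, $x,y\ge k/3$, so $(k-1)r\le2\Delta^+(1+3t/k)$. Since
$2\Delta^+-t\le\Delta$, we get
\[
Q\le\Delta+C(t+1)^2/k .
\]
Here $\Delta$ is $v$ times the sum of the entries of~$w$. The posterior mean
of~$v$ is $(B+\beta)/(1+B\beta)$, where
\[
\beta=\frac{P_+(w)-P_-(w)}{P_+(w)+P_-(w)},\qquad
|\beta|=\frac{|\Delta|}{k+1-t}\le\frac{2t}k\le\frac12 .
\]
So $|\E[v\mid w]|\le2|B|+4t/k$, and the claim follows.
\end{proof}

The next lemma says that a reader who knows almost nothing about~$v$ has almost
no excess.

\begin{lemma}
\label{lem-blind}
Let $v$ have mean~$B$, and let $\tau$ be a stopping rule that does not depend
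on~$v$. Then
\[
\E[e_\tau]\quad\le\quad C_1|B|\,\E[r_\tau]+\frac Ck\Pr(\tau\ge2).
\]
\end{lemma}

\begin{proof}
First let $B=0$. The events $\tau=0$, $\tau=1$ and $\tau\ge2$ depend only
on~$\xi_1$ and the coins. On the first, $e_\tau=0$. On the second, the mean of
$e_\tau$ given~$\xi_1$ is $(k-1)/k-1<0$.

On the third, the mean of $e_\tau$ is that of $e_{\max(T,\tau)}+Q_\tau$. We have
$e_{\max(T,\tau)}\le k-1-T$. By symmetry, $\E[T\mid\xi_1]=\E[T]>k-1$, so this
term has negative mean. By Lemmas~\ref{lem-Q} and~\ref{lem-tail},
\[
\E[Q_\tau\one_{\tau\ge2}]
\;\le\;\frac Ck\,\E\bigl[(\Lambda+1)^2\one_{\tau\ge2}\bigr]
+k\Pr(\tau\ge2,\ \Lambda\ge L)
\;\le\;\frac Ck\Pr(\tau\ge2).
\]

In general, the law of~$v$ is a mixture of the uniform law, with weight $1-|B|$,
and a point mass, with weight~$|B|$. Under the point mass,
Lemma~\ref{lem-gate} gives $\E_v[e_\tau]\le C_1\E_v[r_\tau]$. Finally,
$\E_v[r_\tau]=\E[r_\tau]$, since it does not depend on~$v$.
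\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-two}]
Consider the run of $A_j$, which simulates~$A_{j+1}$. Let $p$ be a node at
depth~$j-1$, with value~$v_p$. The children of~$p$ that $A_j$ queries are the
open ones. Let $t_p$ be their number, and let $\Delta_p$ be $v_p$ times the sum
of their values. These have the same distribution as the quantities in the
definition of~$Y_{j-1}$.

For a child~$u$ of~$p$, let $F_u$ be the event that at least two siblings of~$u$
are open at the end of the run. This implies $t_p\ge2$. Summing over all $u$ at
depth~$j$, we therefore have
\begin{equation}
\label{eq-F}
\sum_u\Pr(F_u)\le k\,Y_{j-1},\qquad\sum_u\Pr(t_u\ge2)\le Y_j .
\end{equation}

Fix $u$. Extend its answers to a full sequence~$\xi$ by continuing its procedure
after the run, and let $\Lambda_u=\Lambda(\xi)$. Define a rule~$\tau$ for reading
$\xi$ as follows. It follows the run until a second sibling of~$u$ opens. From
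that moment it ignores the run, and reads on until time~$T$ if that time has not
yet been reached. If no second sibling opens, then $\tau=t_u$.

On $F_u$ we have $T\le\tau\le\max(T,t_u)$, so $e_\tau\ge e_{\max(T,t_u)}$. The
unread part of~$\xi$ has no effect on the run. Writing $Q_u$ for the advantage
at~$w_u$, we conclude that
\begin{equation}
\label{eq-split}
\E[e_u]\;\le\;\E[e_\tau]+\E[Q_u\one_{F_u}].
\end{equation}
We bound the two terms separately.

\medskip\noindent
\textbf{The first term.}
A closed procedure does not use the value of its gate, and the children of~$p$
are exchangeable. So we may assign values to the siblings of~$u$ in the order in
which they open. Precisely, draw $(v_u,z_1,\dots,z_{k-1})$ from $P_{v_p}$, and
give the value~$z_i$ to the $i$th sibling that opens.

Condition on $v_p,z_1,z_2$, on the values of the nodes at depth~$j$ that are not
children of~$p$, and on all coins except those of the procedure at~$u$. Then
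$\tau$ is a stopping rule that does not depend on~$v_u$. The mean of~$v_u$ is
$(v_p-z_1-z_2)/(k-2)$, which is $O(1/k)$. Lemma~\ref{lem-blind} gives
\[
\E[e_\tau]\;\le\;\frac Ck\bigl(\E[r_\tau]+\Pr(\tau\ge2)\bigr)
\;\le\;\frac Ck\bigl(\E[r_u]+\Pr(t_u\ge2)+2\Pr(F_u)\bigr).
\]
By~\eqref{eq-S} and~\eqref{eq-F}, the sum over~$u$ is at most
$(C/k)(S_j+Y_j)+CY_{j-1}$.

\medskip\noindent
\textbf{The second term.}
Let $\mathcal G_u$ consist of the following information:
\begin{itemize}
\item the coins of $A_{j+1}$ and all the answers it receives;
\item $v_p$, and the values of the nodes at depth~$j$ that are not children
of~$p$;
\item the set of siblings of $u$ that are open at the end, and their values.
\end{itemize}
This determines $F_u$ and $w_u$, but not whether $u$ is open.

Given the values of all children of~$p$, the likelihood of~$\mathcal G_u$ is a
product over the gates. A closed sibling with answers~$w$ contributes
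$\kappa(w)$, whatever its value is. An open sibling contributes a factor that
depends only on its known value. The gate~$u$ contributes $P_{v_u}(w_u)$. So the
posterior law of~$v_u$ is obtained by updating on~$w_u$ a prior with mean
\[
B_u=\frac{v_p-(\text{sum of the values of the open siblings of }u)}
{k-(\text{number of open siblings of }u)} .
\]
Lemma~\ref{lem-Q} now yields
\[
\E[Q_u\one_{F_u}]\;\le\;2L\,\E\bigl[|B_u|\one_{F_u}\one_{t_u\le L}\bigr]
+\frac Ck\Bigl(4\Pr(F_u)+\E\bigl[(\Lambda_u+1)^2\one_{t_u\ge2}\bigr]\Bigr)
+k\Pr(t_u\ge2,\ \Lambda_u\ge L).
\]
Once the input and the coins outside~$u$ are fixed, the event $t_u\ge2$ depends
only on~$\xi_1$. So, by Lemma~\ref{lem-tail} and~\eqref{eq-F}, the last two terms
sum over~$u$ to at most $CY_{j-1}+CY_j/k$.

For the remaining term, condition on $\mathcal G_u$ and~$v_u$. Then $u$ is closed
with probability $1-r_u$, which is at least $1/2$ when $t_u\le L$. Hence
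\[
\E\bigl[|B_u|\one_{F_u}\one_{t_u\le L}\bigr]
\;\le\;2\,\E\bigl[|B_u|\one_{F_u}\one_{u\text{ closed}}\bigr].
\]
The node $p$ has $k-t_p$ closed children, and each of them has
$|B_u|=|1-\Delta_p|/(k-t_p)$. Therefore
\[
\sum_{u\text{ child of }p}|B_u|\one_{F_u}\one_{u\text{ closed}}
\;\le\;(|\Delta_p|+1)\one_{t_p\ge2}.
\]
So this term sums over~$u$ to at most $4L\,Y_{j-1}$. Summing~\eqref{eq-split}
over~$u$ completes the proof.
\end{proof}

\section{A Depth-Two Algorithm}
\label{sec-algo}

We give a zero-error algorithm for height~$2$ and then apply it recursively. Put
\[
q=\lfloor\tfrac18\log_2k\rfloor,\qquad M=\lfloor k^{1/4}\rfloor .
\]
To \emph{evaluate} a child of the root means to read its leaves in order until
$m$ equal values have been seen. Leaves already read are not read again. The
algorithm stops as soon as $m$ evaluated children agree.

\begin{enumerate}
\item Order the children of the root uniformly at random. Independently, order
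the leaves of each child uniformly at random.
\item Call the first $M$ children the \emph{pool}. Read the first $q$ leaves of
each child in the pool. If they all equal~$\sigma$, that child has
\emph{opinion}~$\sigma$.
\item If at least two children have each opinion, \emph{reserve} the first two
with each opinion. Otherwise reserve none.
\item Evaluate the unreserved children in order.
\item Evaluate the reserved children one at a time, choosing the next as follows.
Let $s$ be the sum of the values of all children evaluated so far.
\begin{itemize}
\item If $s\ne0$, take a child with opinion $\operatorname{sign}(s)$ if one
remains, and a child with the other opinion if not.
\item If $s=0$, an odd number of children remain. Take one with the opinion that
is more common among them.
\end{itemize}
Among children with the same opinion, take the earlier one.
\end{enumerate}

The output is always correct. To analyze the cost, let $T_i$ be the number of
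leaves needed to evaluate child~$i$. Call a child \emph{skipped} if the algorithm
stops before evaluating it. Unreserved members of the pool are never skipped,
because $M<m$. A skipped child saves $T_i$ queries, or $T_i-q$ if it is reserved.

Put $\ell_0=\lceil\log_2k\rceil$. List the children in the order of evaluation,
with the skipped ones last and the reserved ones after the unreserved. Let $G$ be
the total saving from the skipped children among the last $\ell_0$ in this list.
Then $0\le G\le k\ell_0$, and
\begin{equation}
\label{eq-cost}
\text{cost}\;\le\;\sum_iT_i-G .
\end{equation}
The set of skipped children is determined by the order of the children, their
values, and the leaves read in Step~2. Suppose child~$i$ agrees with exactly $m$
of its leaves. Conditioned on those data, \eqref{eq-T} gives
\begin{equation}
\label{eq-Ti}
\E[T_i]=k-1+O(q/k).
\end{equation}

\begin{lemma}
\label{lem-hard}
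On every hard input, $\E[G]\ge k+\frac3{16}q-O(1)$. Moreover, with probability
$1/16-o(1)$, four children are reserved and all four disagree with the root.
\end{lemma}

\begin{proof}
The algorithm orders everything at random and treats the two signs
symmetrically. So we may take the input from the hard distribution.

Given the values of the children, each member of the pool has a given opinion
with probability at least $2^{-q-1}$, independently of the other members. Since
$M2^{-q-1}\ge k^{1/8}/4$, four children are reserved except with probability
$O(k^{-2})$. Condition on the order of the children and on an outcome of Step~2
for which this happens.

Put $\beta=q/(k+1-q)$. By Bayes' rule, the values of the children are now
distributed as independent signs conditioned to have sum~$\pm1$. Before this last
conditioning, a child outside the pool has mean~$0$, a child in the pool has mean
at most~$\beta$ in absolute value, and a child with opinion~$\sigma$ has
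mean~$\sigma\beta$.

We first show that the conditioning has little effect on the last children. Let
$4\le\ell\le\ell_0$. The last $\ell$ children are the four reserved ones and
$\ell-4$ from outside the pool. Before conditioning, the sum of the other values
is $Z+U$. Here $Z$ is a sum of $n=k-M-\ell+4$ fair signs, and $U$ is independent
of~$Z$, with $|U|\le M$ and $|\E U|\le M\beta\le1$. For $|z|\le2M$ of the correct
parity, the standard estimate for binomial coefficients gives
\[
\Pr(Z=z)=\sqrt{\frac2{\pi n}}\,\Bigl(1-\frac{z^2}{2n}+O(1/k)\Bigr).
\]
Averaging over~$U$, for $|z|\le\ell+1$ of the correct parity,
\[
\Pr(Z+U=z)=\sqrt{\frac2{\pi n}}\,
\Bigl(1-\frac{\E U^2}{2n}+O(\ell^2/k)\Bigr).
\]
The main term does not depend on~$z$, and $\E U^2/n=o(1)$. Thus, up to a factor
$1+O(\ell^2/k)$ in each probability, the root and the last $\ell$ children are
independent, the root is uniform, and the children have the means listed above.
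Taking $\ell=4$ proves the second assertion of the lemma.

Let $y_1,y_2$ be the values of the reserved children with opinion~$+$, and let
$y_3,y_4$ be those with opinion~$-$. Put $W=y_1+y_2-y_3-y_4$. Since
$\beta^2=o(1/k)$, each of the $32$ choices of the root and of $(y_1,\dots,y_4)$
has probability $(1+\beta W+O(1/k))/32$. Each choice determines the sum~$s$ of
the unreserved children, and the number~$K$ of skipped reserved children.
By symmetry, it is enough to consider the $16$ choices with $s>0$. Those with
$K>0$ are the following.
\[
\begin{array}{|c|c|c|c|r|}
\hline
s & \text{root} & (y_1,y_2,y_3,y_4) & K & W\\
\hline
5 & + & (-,-,-,-) & 4 & 0\\
3 & + & (+,-,-,-) & 3 & 2\\
3 & + & (-,+,-,-) & 2 & 2\\
3 & + & (-,-,+,-) & 1 & -2\\
1 & + & (+,+,-,-) & 2 & 4\\
1 & + & (+,-,+,-) & 1 & 0\\
1 & + & (-,+,+,-) & 1 & 0\\
1 & - & (-,+,-,-) & 1 & 2\\
\hline
\end{array}
\]
The values of $K$ sum to~$15$, and those of $KW$ sum to~$18$. Hence
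\[
\E[K]=\frac{15}{16}+\frac{18}{16}\,\beta+O(1/k).
\]
For $5\le\ell\le\ell_0$, at least $\ell$ children are skipped exactly when the
last $\ell$ all disagree with the root. This has probability
$2^{-\ell}(1-\beta^2)^2(1+O(\ell^2/k))$, and these probabilities sum to
$1/16+O(1/k)$. So the expected number of children that contribute to~$G$ is
$1+\frac{18}{16}\beta+O(1/k)$. By~\eqref{eq-Ti},
\[
\E[G]=\bigl(k-1+O(q/k)\bigr)\Bigl(1+\frac{18}{16}\,\beta+O(1/k)\Bigr)-q\,\E[K]
=k+\frac{18}{16}\,q-\frac{15}{16}\,q+O(1).
\]
The event that no children are reserved changes this bound by~$o(1)$.
\end{proof}

We now check that other inputs are no worse.

\begin{lemma}
\label{lem-all}
On every input of height~$2$, the expected cost is at most
$(k-1)^2-\frac3{16}q+O(1)$.
\end{lemma}

\begin{proof}
Let $\omega$ be an input in which child~$i$ agrees with $m+d_i$ of its leaves,
and put $d=\sum_id_i$. Form $\omega'$ by flipping $d_i$ agreeing leaves of each
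child~$i$. This keeps the values of the children. Run the algorithm on both
inputs with the same random orders, and use primes for the run on~$\omega'$.

We have $T_i\le T_i'$ and $\E[T_i]=2m^2/(m+d_i+1)$. It follows that
\[
d_i/2\;\le\;\E[T_i'-T_i]\;\le\;2d_i .
\]
Step~2 reads a flipped leaf with probability at most $dMq/k^2$. If it does not,
the two runs skip the same children, and $G'-G$ is the sum of $T_i'-T_i$ over the
children that contribute to~$G$. Each of these is among the first $M$ or the last
$\ell_0$ children in the order of Step~1. For a given child, that event has
probability at most $2M/k$ and is independent of $T_i'-T_i$. Therefore
\[
\E[G']-\E[G]\;\le\;k\ell_0\cdot\frac{dMq}{k^2}+\frac{2M}{k}\cdot2d\;\le\;\frac d2 .
\]
By~\eqref{eq-cost} and~\eqref{eq-T}, the expected cost on~$\omega$ is at most
\[
\sum_i\E[T_i']-\E[G']\;=\;k(k-1)+O(1)-\E[G'] .
\]
If the root agrees with exactly $m$ children, then $\omega'$ is hard, and
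Lemma~\ref{lem-hard} finishes the proof.

Otherwise, we claim that on average at least $1.1$ children contribute to~$G'$.
If the root agrees with $m+2$ or more children, at least two are always skipped.
Suppose it agrees with $m+1$. Then at least one child is always skipped. Negating
the subtree of one fixed agreeing child produces a hard input. This does not
affect the reserved children unless that child is in the pool, which has
probability $M/k$. So, by Lemma~\ref{lem-hard}, with probability $1/16-o(1)$ four
reserved children disagree with the root, and then all four are skipped. The mean
number is at least $1+3/16-o(1)$, which proves the claim.

By~\eqref{eq-Ti}, we conclude that $\E[G']\ge1.1(k-2-q)\ge k+q$. This suffices.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-main}]
To evaluate a node of height $h\ge2$, run the algorithm above on its
grandchildren, evaluating each requested grandchild recursively with fresh coins.
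For height at most~$1$, read all the leaves. The recursive calls never err, so the
choice of which grandchildren to request is independent of their coins.

By Lemma~\ref{lem-all}, the expected number of requests is at most $\mu^2$, where
$\mu=k-1-c(\ln k)/k$ for a suitable constant $c>0$. The worst-case expected cost
is thus at most $\mu^h$ for even~$h$, and at most $k\mu^{h-1}\le2\mu^h$ for
odd~$h$.
\end{proof}

\section{Concluding remarks}

For large fan-in, the naive algorithm and the optimal one differ in their base by
$\Theta((\log k)/k)$. The logarithm has the same origin in both bounds: it is the
length of the longest strongly biased prefix that one can expect among
polynomially many gates. The lower bound handles every interleaving of subtrees
with a single two-level inequality, and needs no enumeration of decision trees.
Several questions remain.

\begin{enumerate}
\item If $\rho_k$ denotes the growth rate, does $(k-1-\rho_k)\,k/\ln k$ converge?
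If so, what is its limit, and does recursion of bounded depth attain it?
\item Can the comparison of two consecutive reductions be made precise enough to
help determine~$\rho_3$?
\item Does the same method give the growth rate, up to an additive~$o(1)$, for
other threshold gates of large fan-in?
\end{enumerate}

\end{document}
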